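\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\qed{\hfill $\diamond$ \vspace{5mm}}
\newcommand\pthree{\mathbf{P}^3}
\newcommand\pone{\mathbf{P}^1}
\newcommand\C{\mathbf{C}}
\newcommand\Q{\mathbf{Q}}
\newcommand\R{\mathbf{R}}
\newcommand\gi{\mathrm{gin}(I_C)}
\newcommand\cO{\mathcal{O}}
\newcommand\cI{\mathcal{I}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\G{\Gamma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Limit Shapes of Space Curve Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Throughout, $S=\C[x_1,x_2,x_3,x_4]$ carries the reverse lexicographic order, and a {\bf curve} is a reduced, irreducible curve $C\subset\pthree$. We write $d$ for its degree, $g$ for its arithmetic genus, $s$ for the least degree of a surface containing it, and $F$ for the equation of such a surface. The {\bf generic initial ideal} $\gi$ is a Borel-fixed ideal with the Hilbert function of $I_C$. It contains $x_1^s$, and its generators do not involve $x_4$ (see [BS], [Gr]).

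Two basic problems in the classification of space curves are to decide which Borel-fixed ideals come from curves, and which functions occur as the postulation $h^0(\cI_C(t))$, the Rao function $h^1(\cI_C(t))$ and the speciality $h^1(\cO_C(t))$. When the Rao function vanishes, the answer is classical ([GP]):

\begin{theorem}[Gruson-Peskine]
Let $\lambda_0,\dots,\lambda_{s-1}$ be positive integers. The ideal $(x_1^s,\ x_1^{s-1}x_2^{\lambda_{s-1}},\dots,x_2^{\lambda_0})$, with these minimal generators, is the generic initial ideal of an arithmetically Cohen-Macaulay curve if and only if $1\le\lambda_i-\lambda_{i+1}\le 2$ for all $i<s-1$. The curve can be taken to be smooth.
\end{theorem}

For other curves, Cook ([C]) extended these inequalities to each layer of $\gi$ on which the exponent of $x_3$ is fixed. Her connectedness theorem was revisited in [DS] and [A], where special cases are proved by other means. It gives necessary conditions only. Existence results are available inside a given liaison class ([MP], [N]) or on a given surface, such as a smooth cubic ([GM]), but they do not describe the set of all functions that occur.

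In this paper we solve both problems to leading order for curves with $d\gg s^2\gg 1$. The natural unit of degree for such a curve is $T=d/s$. The ideal $\gi$ is determined by the $s$ plane regions
$$\Omega_i(C)=\{(y,z)\in\R_{\ge0}^2\ |\ x_1^i\,x_2^{\lfloor yT\rfloor}x_3^{\lfloor zT\rfloor}\in\gi\},\qquad 0\le i<s.$$
Let $Q$ be the quadrant $\{y\ge1,\ z\ge0\}$. We call $\Omega\subset Q$ a {\bf shape} if
\begin{itemize}
\item $\Omega$ is closed and convex;
\item $\Omega$ is Borel-fixed: if $(y,z)\in\Omega$ and $0\le h\le z$, then $(y+h,z-h)\in\Omega$;
\item the area $A(\Omega)$ of $Q\setminus\Omega$ is at most $1/2$.
\end{itemize}
Convergence of functions means $L^1$ convergence on bounded sets, and convergence of regions means convergence of their indicator functions. We fix once and for all positive integers $s_n,d_n$ with $d_n/s_n^2\to\infty$. The symbol $C_n$ always denotes a curve with $s=s_n$ and $d=d_n$, defined for all large $n$, and $g_n$ is its genus.

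\begin{theorem}[The shape of the generic initial ideal]\label{theorem:shape}
\mbox{}

{\rm (a)} Every sequence $C_n$ has a subsequence along which the regions $\Omega_i(C_n)$ converge, uniformly in $i$, to a single shape $\Omega$, and $g_ns_n/d_n^2$ converges to a number $\gamma\le\frac12-A(\Omega)$.

{\rm (b)} Suppose $s_n\to\infty$. Then every shape $\Omega$, together with every $\gamma$ in $[0,\frac12-A(\Omega)]$, is the limit of a sequence of smooth curves $C_n$.
\end{theorem}

This follows from a classification of the whole cohomology table. Put
$$u(t)=\dim (I_C/F)_t-\dim(I_C/F)_{t-1},\qquad v(t)=h^1(\cO_C(t))-h^1(\cO_C(t+1)).$$
Together with $d$ and $s$, these determine every $h^i(\cI_C(t))$. For $x>0$ let
$$p_C(x)=u(\lfloor xT\rfloor)/d,\qquad e_C(x)=v(\lfloor xT\rfloor)/d.$$
We call a pair $(p,e)$ of non-negative functions on $(0,\infty)$ {\bf admissible} if there are numbers $0\le b\le1\le a$ such that:
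\begin{itemize}
\item[(A1)] $p=0$ on $(0,a)$, while on $(a,\infty)$ it is concave and $p(x)\le x-1$;
\item[(A2)] $e=0$ on $(b,\infty)$, while on $(0,b)$ it is concave and $e(x)\le 1-x$; if $b>0$, then $e(x)\to1$ as $x\to0$;
\item[(A3)] $\displaystyle\int_1^\infty(x-1-p(x))\,dx+\int_0^1e(x)\,dx\le\frac12$.
\end{itemize}
By $p(a)$ and $e(b)$ we mean the limits from the right and from the left respectively. Our main result is:

\begin{theorem}[The Classification Theorem]\label{theorem:class}
\mbox{}

{\rm (a)} Every sequence $C_n$ has a subsequence along which $(p_{C_n},e_{C_n})$ converges to an admissible pair.

{\rm (b)} Suppose $s_n\to\infty$. Then every admissible pair is the limit of $(p_{C_n},e_{C_n})$ for a sequence of smooth curves $C_n$.
\end{theorem}

Thus there is one new rule, convexity, and to leading order no further rule is possible. Postulation and speciality constrain each other only through the inequality (A3), and singular curves give no more limits than smooth ones. The classification is asymptotic. It does not decide whether an individual ideal occurs, and it does not cover curves with $d$ comparable to $s^2$, although the convexity rule itself has an exact form for all curves (Theorem~\ref{theorem:concave}).

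The convexity comes from the variation of the Zariski decomposition, as for Newton-Okounkov polygons ([LM]). Those polygons are realized on toric surfaces in [KLM], and limit shapes for the generic initial ideals of the powers of a fixed ideal appear in [M]. In those settings the variety is fixed. Here the surface varies and is arbitrarily singular, so we need estimates depending only on its degree. We must also prescribe two Zariski decompositions independently on one surface. General projections of surfaces are used to produce space curves in [Z].

Section 1 contains the proofs of Theorems~\ref{theorem:shape} and~\ref{theorem:class}. They do not depend on the connectedness theorem; the small part of it that we need is Lemma~\ref{lemma:layers}. In Section 2 we give a numerical rule valid for every curve, determine the limits of Rao functions, and show that the hypothesis $s_n\to\infty$ cannot be removed.

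\section{Proof of the Classification Theorem}

\subsection{A picture of the generic initial ideal}

To a function $p$ satisfying (A1) we attach the region
$$\Omega(p)=\{(y,z)\ |\ y+z\ge a,\ \ 0\le z\le p(y+z)\}.$$
It is a closed, convex, Borel-fixed subset of $Q$, and
\begin{equation}\label{eq:area}
A(\Omega(p))=\int_1^\infty(x-1-p(x))\,dx .
\end{equation}
Every shape arises in this way: take $p(x)$ to be the largest $z$ with $(x-z,z)\in\Omega$.

\begin{center}
\begin{picture}(260,132)(0,0)
\put(20,15){\vector(1,0){220}}
\put(20,15){\vector(0,1){112}}
\put(110,15){\line(0,1){110}}
\thicklines
\put(170,15){\line(-1,1){24}}
\put(146,39){\line(-2,3){22}}
\put(124,72){\line(-1,3){14}}
\put(110,114){\line(0,1){11}}
\put(170,15){\line(1,0){60}}
\put(110,6){\makebox(0,0){$1$}}
\put(170,6){\makebox(0,0){$a$}}
\put(248,15){\makebox(0,0){$y$}}
\put(11,124){\makebox(0,0){$z$}}
\put(128,33){\makebox(0,0){$A$}}
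\put(185,80){\makebox(0,0){$\Omega$}}
\end{picture}
\end{center}

The strip $y<1$ represents the monomials outside the initial ideal of a general plane section. The region marked $A$ represents what Cook calls the sporadic zeros.

\begin{lemma}\label{lemma:layers}
If $i<s$ and $x_1^ix_2^jx_3^k\in\gi$, then $x_2^{j+2s}x_3^k\in\gi$.
\end{lemma}

{\bf Proof.}
Take general coordinates, and let $\Pi=\{x_4=0\}$ and $L=\{x_3=x_4=0\}$. Let $\bar I$ be the image of $I_C$ in $\C[x_1,x_2,x_3]$, and let $J$ be the image of $(\bar I:x_3^k)$ in $\C[x_1,x_2]$. By the basic properties of the reverse lexicographic order ([BS]), a monomial $M$ in $x_1,x_2$ lies in $\mathrm{in}(J)$ if and only if $Mx_3^k\in\gi$.

As $I_C$ is prime and $s$ is minimal, $F$ is irreducible. So $f=F|_L\in J$ has $s$ distinct zeros, and $\mathrm{in}(f)=x_1^s$. Setting $x_2=1$ and evaluating at these zeros identifies $V_m=(J/f)_m$ with a subspace of $\C^s$, and $V_{m+1}\supset V_m+x_1V_m$.

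We claim that $V_m$ vanishes either at all of the $s$ points or at none. Over a dense open set of flags $L\subset\Pi$, the spaces $V_m$ form a vector bundle. The triples $P\in L\subset\Pi$ with $F(P)=0$ over this open set form an irreducible variety, whose dimension is that of the variety of flags. The triples at which $V_m$ vanishes form a closed subset. This subset is either everything or has no point over a general flag, which proves the claim.

If $V_{m+1}=V_m\ne0$, then $V_m$ is stable under $x_1$, which separates the $s$ points. So $V_m$ is an ideal of the ring $\C^s$, and by the claim $V_m=\C^s$. Now $V_{i+j}\ne0$ by hypothesis, and hence $V_{i+j+s}=\C^s$. Therefore $J$ contains every form of degree $i+j+s\le j+2s$. \qed

\begin{proposition}\label{proposition:gin}
If $p_{C_n}$ converges to a function $p$ satisfying {\rm (A1)}, then $\Omega_i(C_n)\to\Omega(p)$ uniformly in $i$.
\end{proposition}

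{\bf Proof.}
The number $u(t)$ counts the monomials $x_1^ix_2^jx_3^k\in\gi$ of degree $t$ with $i<s$. Let $q(t)$ count those with $i=0$. By Borel-fixedness, $x_2^jx_3^k\in\gi$ if and only if $k<q(j+k)$. Both $u$ and $q$ are non-decreasing, and Lemma~\ref{lemma:layers} gives
$$s\,q(t-s)\le u(t)\le s\,q(t+2s).$$
The monotone functions $p_{C_n}$ converge to $p$ at every $x\ne a$, and $s/T=s^2/d\to0$. Hence $q(\lfloor xT\rfloor)/T\to p(x)$ for $x\ne a$, and so $\Omega_0(C_n)\to\Omega(p)$. By Lemma~\ref{lemma:layers} again, each $\Omega_i$ lies between $\Omega_0$ and its translate by $(-2s/T,0)$. \qed

\subsection{Concavity}

We recall the facts about a smooth projective surface $X$ that will be used (see [F], [BKS], [Sa]). A pseudoeffective $\R$-divisor $D$ has a unique Zariski decomposition $D=P(D)+N(D)$. Here $P(D)$ is nef, and $N(D)$ is effective, with negative definite support orthogonal to $P(D)$. The decomposition is rational if $D$ is, and it commutes with pulling back to a blow-up. Moreover:
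\begin{itemize}
\item[(Z1)] $N(D)$ is the smallest effective divisor $N$ with $D-N$ nef.
\item[(Z2)] Every effective divisor numerically equivalent to $D$ is $\ge N(D)$.
\item[(Z3)] If $D$ is big, then $P(D)^2>0$. The class of $P(D)$ is continuous on the big cone.
\item[(V)] If $P$ is a nef and big $\Q$-divisor, then $H^1(X,K_X+\lceil P\rceil)=0$. On a surface this needs no normal crossing hypothesis.
\end{itemize}

Given a nef divisor $H$, put $w_H(D)=P(D)\cdot H$ if $D$ is pseudoeffective, and $w_H(D)=0$ otherwise. By (Z1), $N$ is subadditive, so $w_H$ is concave on the pseudoeffective cone. For $D$ in this cone and $c\ge0$,
\begin{equation}\label{eq:w}
0\le w_H(D)\le D\cdot H,\qquad w_H(D+cH)\ge w_H(D)+cH^2 .
\end{equation}

Now let $C$ be any curve and $\Sigma=\{F=0\}$. The partial derivatives of $F$ do not all vanish on $C$, so $\Sigma$ is smooth at the generic point of $C$. Let $\pi:X\to\Sigma$ be any resolution, $H$ the pullback of a general plane section, and $w=w_H$. Then $H$ is nef and big, and $H^2=s$.

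Let $\tilde C$ be the strict transform of $C$. The curves contracted by $\pi$ have a negative definite intersection matrix. So there is a unique $\Q$-divisor $\hat C$ which is orthogonal to all of them and differs from $\tilde C$ only along them. We have $\hat C\cdot H=d$. Negative definiteness also gives the following: a $\Q$-divisor orthogonal to the contracted curves is effective as soon as its other coefficients are non-negative. In particular $\hat C$ is effective.

Define
$$\varphi(t)=w(tH-\hat C),\qquad \psi(t)=w(\hat C-tH).$$
Let $[\alpha,\infty)$ and $(-\infty,\beta]$ be the sets of real $t$ for which $tH-\hat C$ and $\hat C-tH$, respectively, are pseudoeffective.

\begin{theorem}[Concavity]\label{theorem:concave}
For every curve $C$ the following hold.

{\rm (i)} $0\le\beta\le T\le\alpha$. On $[\alpha,\infty)$, $\varphi$ is concave, increasing and at most $st-d$. On $(-\infty,\beta]$, $\psi$ is concave, decreasing and at most $d-st$. If $\beta>0$, then $\psi(0)=d$.

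{\rm (ii)} For every integer $t$ we have $\varphi(t-s)\le u(t)\le\varphi(t)+1$, and $u(t)=0$ if $t<\alpha$.

{\rm (iii)} For every integer $t\ge s$ we have $\psi(t+4)\le v(t)\le\psi(t+4-s)+1$, and $v(t)=0$ if $t+4-s>\beta$.
\end{theorem}

{\bf Proof.}
All of (i) but the last statement follows from (\ref{eq:w}) and the concavity of $w$. If $\beta>0$, then $\hat C$ is big. By (Z2) its positive part satisfies $0\le P\le\hat C$. If $c$ is the coefficient of $\tilde C$ in $P$, then
$$0<P^2=P\cdot\hat C=c\,\tilde C\cdot\hat C .$$
So $\hat C$ is non-negative on each of its components. It is therefore nef, and $\psi(0)=d$.

For a divisor $D$ on $X$, let $\cF(D)$ be the sheaf on $\Sigma$ of rational functions $f$ such that $\mathrm{div}f+D\ge0$ along every curve not contracted by $\pi$. Use $\omega_\Sigma=\cO_\Sigma(s-4)$ to write $K_X=(s-4)H-Z$, where $Z$ is supported on contracted curves and over the singular locus of $\Sigma$. By duality for the normalization of $\Sigma$, the sheaf $\cF(-Z)$ is the conductor ideal. In particular $\cF(-Z)\subset\cO_\Sigma$.

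Let $\cI\subset\cO_\Sigma$ be the ideal of $C$, and let $\cI^{-1}=\mathcal{H}om(\cI,\cO_\Sigma)$. We treat together the two cases
$$(\cG,D,\hat D)=(\cI,-\tilde C,-\hat C)\qquad\text{and}\qquad(\cG,D,\hat D)=(\cI^{-1},\tilde C,\hat C).$$
In both, $\cG$ satisfies Serre's condition $S_2$, and
\begin{equation}\label{eq:sandwich}
\cF(D-Z)\subset\cG\subset\cF(D).
\end{equation}
The second inclusion is checked at the generic points of curves. For the first, a section of $\cF(-\tilde C-Z)$ is regular on $\Sigma$ and vanishes on $C$, while $\cF(\tilde C-Z)\cdot\cI\subset\cF(-Z)\subset\cO_\Sigma$.

Put $\rho(m)=h^0(\cG(m))-h^0(\cG(m-1))$.

{\bf Claim.}
For every integer $m$,
$$w((m-s)H+\hat D)\le\rho(m)\le w(mH+\hat D)+1,$$
and $\rho(m)=0$ if $mH+\hat D$ is not pseudoeffective.

{\bf Proof of Claim.}
Let $B\subset X$ be the preimage of a general plane $\{\ell=0\}$. It is smooth and irreducible. If a section of $\cG(m)$ vanishes along $B$, its quotient by $\ell$ lies in $\cG(m-1)$ in codimension one, and hence everywhere by $S_2$. So $\rho(m)$ is the dimension of the restriction of $H^0(\cG(m))$ to $B$. In particular $\rho$ is non-decreasing.

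Let $f$ be the rational function representing a non-zero section of $\cG(m)$. The divisor $\mathrm{div}f+mH+\hat D$ is orthogonal to the contracted curves, so by (\ref{eq:sandwich}) it is effective. Thus $mH+\hat D$ is pseudoeffective. If $P$ is its positive part, then (Z2) gives $\mathrm{div}f+\lfloor P\rfloor\ge0$. The restrictions to $B$ are therefore sections of a line bundle of degree at most $P\cdot H$, and $\rho(m)\le P\cdot H+1$.

For the lower bound we may suppose that $(m-s)H+\hat D$ is pseudoeffective. Then $(m-s+1)H+\hat D$ is big; let $P$ now be its positive part. By (V), the restriction map
$$H^0(X,K_X+\lceil P\rceil+H)\longrightarrow H^0(B,K_B+\lceil P\rceil|_B)$$
is surjective. By Riemann-Roch and (\ref{eq:w}), its target has dimension at least
$$P\cdot H-1\ \ge\ w((m-s)H+\hat D).$$
Along the curves not contracted by $\pi$ we have
$$K_X+\lceil P\rceil+H\le(m-2)H+D-Z .$$
So by (\ref{eq:sandwich}) the source consists of sections of $\cG(m-2)$. As $\rho(m)\ge\rho(m-2)$, the Claim follows.

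\vspace{2mm}
For $\cG=\cI$ we have $\rho=u$, which gives (ii). For $\cG=\cI^{-1}$ we use the exact sequence
$$0\to\cO_\Sigma\to\cI^{-1}\to\omega_C(4-s)\to0 .$$
Since $H^1(\cO_\Sigma(m))=0$ for all $m$, it gives $h^1(\cO_C(t))=h^0(\cI^{-1}(s-4-t))$ for $t\ge s$. Hence $v(t)=\rho(s-4-t)$, which gives (iii). \qed

\subsection{Passing to the limit}

For a sequence $C_n$, with any choice of resolutions, put
$$\varphi_n(x)=\varphi(xT)/d,\qquad \psi_n(x)=\psi(xT)/d .$$
These functions are monotone. On this scale the shifts in Theorem~\ref{theorem:concave} have size $O(s^2/d)$, which tends to zero. The bound $0\le v(t)\le d$, valid for all $t$, controls the range $t<s$. Dominated convergence therefore gives:
\begin{equation}\label{eq:transfer}
\text{if }(\varphi_n,\psi_n)\to(p,e)\text{ almost everywhere, then }(p_{C_n},e_{C_n})\to(p,e).
\end{equation}

\begin{lemma}\label{lemma:rao}
If $(p_{C_n},e_{C_n})\to(p,e)$, then $g_ns_n/d_n^2\to\int_0^\infty e$, and for all $x\ge0$
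$$\frac{s_n}{d_n^2}\,h^1(\cI_{C_n}(\lfloor xT\rfloor))\ \longrightarrow\ r(x):=\int_0^x\big(1-y+p(y)-e(y)\big)\,dy .$$
\end{lemma}

{\bf Proof.}
We have $g=\sum_{t\ge0}v(t)$. By Theorem~\ref{theorem:concave}, $e_{C_n}$ vanishes on $(2,\infty)$ for large $n$. This gives the first statement. For $t\ge0$, Riemann-Roch on $C$ gives
$$h^1(\cI_C(t))=dt+1-\sum_{0\le m<t}v(m)-\dim(S/F)_t+\sum_{0\le m\le t}u(m),$$
and $\dim(S/F)_t=st^2/2+O(s^2(t+s))$. Now put $t=\lfloor xT\rfloor$ and multiply by $s/d^2$. \qed

{\bf Proof of Theorem~\ref{theorem:class}(a).}
Put $a_n=\alpha/T$ and $b_n=\beta/T$. By Helly's selection theorem we may pass to a subsequence along which $a_n\to a\in[1,\infty]$, $b_n\to b\in[0,1]$, and $(\varphi_n,\psi_n)$ converges pointwise to a pair $(p,e)$. By (\ref{eq:transfer}), $(p_{C_n},e_{C_n})\to(p,e)$.

The vanishing, the concavity and the upper bounds in (A1) and (A2) pass to the limit from Theorem~\ref{theorem:concave}(i). If $b>0$, then $\psi_n(0)=1$ for large $n$, and concavity gives $\psi_n(x)\ge1-x/b_n$ on $[0,b_n]$. Hence $e(x)\to1$ as $x\to0$.

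Finally, the function $r$ of Lemma~\ref{lemma:rao} is non-negative, and for $x\ge1$
$$r(x)=\frac12-\int_0^1e(y)\,dy-\int_1^x(y-1-p(y))\,dy .$$
This shows that $a\le2$, and letting $x\to\infty$ gives (A3). \qed

\subsection{A surface with two prescribed Zariski decompositions}

Write $x_+=\max(x,0)$.

{\bf Definition.}
An admissible pair is {\bf simple} if equality holds in (A3), if $0<b<1<a$, $p(a)>0$ and $e(b)>0$, and if
$$p(x)=x-1-\sum_jM_j(a_j-x)_+\quad(x>a),$$
$$e(x)=1-x-\sum_jM'_j(x-b_j)_+\quad(x<b).$$
Here the sums are finite, $M_j,M'_j>0$, $a_j>a$, $0<b_j<b$, and all of these numbers, including $a$ and $b$, are rational.

\begin{lemma}\label{lemma:dense}
Every admissible pair is a limit of simple pairs.
\end{lemma}

{\bf Proof.}
Put $\zeta=x-1-p$ on $(a,\infty)$ and $\xi=1-x-e$ on $(0,b)$. Both are non-negative and convex. As $\zeta$ is integrable, it is non-increasing and tends to $0$. As $\xi$ tends to $0$ at $0$, it is non-decreasing. Condition (A3) says that $A^+\le A^-$, where
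$$A^+=\frac{(a-1)^2}2+\int_a^\infty\zeta,\qquad A^-=\frac{(1-b)^2}2+\int_0^b\xi .$$

We first arrange that $A^+<A^-$. If $A^+>0$, replace $p(x)$ by $\theta\,p(1+(x-1)/\theta)$ with $\theta$ slightly less than $1$; this multiplies $A^+$ by $\theta^2$. If $A^+=A^-=0$, decrease $b$ slightly. The changes in the next paragraph are small enough to keep the inequality strict.

Increase $a$ slightly to a rational number. Since $p$ has slope at least $1$, we then have $p(a)>0$. If $b>0$, decrease it slightly to a rational number, so that $e(b)>0$. If $b=0$, replace $e$ by $1-x$ on a short interval $(0,b)$ with $b$ rational. Now
$$\zeta(x)=\int(y-x)_+\,d\mu(y),\qquad \xi(x)=\int(x-y)_+\,d\mu'(y)$$
for finite positive measures $\mu$ on $(a,\infty)$ and $\mu'$ on $[0,b)$, and $\mu$ has finite second moment. Replace these by finite sums of rational point masses at rational points of $(a,\infty)$ and $(0,b)$. This can be done with an arbitrarily small change of $\zeta$ and $\xi$, both uniformly and in $L^1$.

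It remains to obtain equality in (A3). Add $M(c-x)_+$ to $\zeta$, where $c$ is a large rational number and $M=2(A^--A^+)/(c-a)^2$. This makes $A^+=A^-$. It changes $p$ by at most $M(c-a)$, which tends to $0$ as $c\to\infty$. \qed

\begin{proposition}\label{proposition:surface}
Let $(p,e)$ be a simple pair. There are a smooth rational surface $X$ and ample $\Q$-divisors $H,D$ on $X$, with $H^2=H\cdot D=1$, such that for positive $x\ne a,b$
$$w_H(xH-D)=p(x),\qquad w_H(D-xH)=e(x).$$
For these $x$, each of the two divisors is either big or not pseudoeffective.
\end{proposition}

{\bf Proof.}
We will put the two boundary divisors $aH-D$ and $D-bH$ in the fibres of two different rulings. Equality in (A3) says that
$$(a-1)^2+\sum M_j(a_j-a)^2=(1-b)^2+\sum M'_j(b-b_j)^2 .$$
Adding $(a-1)(1-b)$ to both sides, we get a positive rational number
\begin{equation}\label{eq:tau}
\tau=(a-b)(a-1)+\sum M_j(a_j-a)^2=(a-b)(1-b)+\sum M'_j(b-b_j)^2 .
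\end{equation}

Let $f,f'$ be the classes of the two rulings of $\pone\times\pone$. Suppose we choose $l$ fibres of one ruling and blow up $k$ points on each. The average of the $l$ strict transforms is then a $\Q$-divisor of self-intersection $-k/l$, which can be any negative rational number. We do this once in the ruling $f$ for each $a_j$, and once in the ruling $f'$ for each $b_j$. We take all the fibres distinct, and blow up no point lying on two of them.

This gives a surface $X$ with $\Q$-divisors $\G_j$ and $\G'_j$, and we arrange that
$$\G_j^2=-\frac1{M_j(a_j-b)^2},\qquad (\G'_j)^2=-\frac{\tau^2}{M'_j(a-b_j)^2}.$$
The classes $f,\G_j$ are mutually orthogonal, and so are the classes $f',\G'_j$. Each class in the first list has intersection number $1$ with each class in the second. Each component of $\G_j$ has the same intersection numbers with all of these classes as $\G_j$ itself, and likewise for $\G'_j$.

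Define
$$V=(a-b)p(a)\,f+\sum M_j(a_j-a)(a_j-b)\,\G_j,$$
$$V'=\frac1\tau\Big((a-b)e(b)\,f'+\sum M'_j(b-b_j)(a-b_j)\,\G'_j\Big).$$
All the coefficients are positive. By (\ref{eq:tau}), those of $V$ add up to $\tau$ and those of $V'$ add up to $1$. Put
$$H=\frac{V+V'}{a-b},\qquad D=aH-V=bH+V'.$$
Then
$$H\cdot f=\frac1{a-b},\qquad H\cdot\G_j=\frac1{a_j-b},\qquad D\cdot\G_j=a_j\,H\cdot\G_j,$$
$$H\cdot f'=\frac\tau{a-b},\qquad H\cdot\G'_j=\frac\tau{a-b_j},\qquad D\cdot\G'_j=b_j\,H\cdot\G'_j .$$
It follows that $H\cdot V=p(a)+\sum M_j(a_j-a)=a-1$, and similarly $H\cdot V'=1-b$. Hence $H^2=1$ and $H\cdot D=1$.

The divisor $H$ is positive on the components of the $\G_j$ and $\G'_j$. Any other curve is either exceptional, and then meets one of these components, or has positive intersection with $f+f'$. So $H$ is ample by the Nakai criterion. The divisor $D=bH+V'$ is positive on the components of the $\G'_j$ because $b_j>0$, and is clearly positive on every other curve. Also $D^2=b+D\cdot V'>0$. So $D$ is ample as well.

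For $x<a$ we have $(xH-D)\cdot f=(x-a)H\cdot f<0$, so $xH-D$ is not pseudoeffective. For $x>a$ the divisor $xH-D=(x-a)H+V$ is big. Put
$$N=\sum M_j(a_j-x)_+(a_j-b)\,\G_j,\qquad P=(x-a)H+(V-N).$$
Then $V-N$ is effective, and $P\cdot\G_j=(x-a_j)_+/(a_j-b)$. So $P$ is nef and orthogonal to the components of $N$, which are disjoint curves of negative self-intersection. Thus $P+N$ is the Zariski decomposition of $xH-D$, and
$$P\cdot H=x-1-\sum M_j(a_j-x)_+=p(x).$$

In the same way, $D-xH=(b-x)H+V'$ is negative on $f'$ for $x>b$. For $0<x<b$ it is big, with negative part $\tau^{-1}\sum M'_j(x-b_j)_+(a-b_j)\G'_j$. This gives $w_H(D-xH)=e(x)$. \qed

\subsection{Construction of the curves}

{\bf Proof of Theorem~\ref{theorem:class}(b).}
Our notion of convergence is metrizable. By Lemma~\ref{lemma:dense} and a diagonal argument, we may therefore suppose that $(p,e)$ is simple. Let $X,H,D$ be as in Proposition~\ref{proposition:surface}. We need very ample divisors close to multiples of $H$ and $D$ whose intersection numbers are exactly $s=s_n$ and $d=d_n$.

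Fix five points $P_0,\dots,P_4$ of $X$, and write $E_i$ for the exceptional curve over $P_i$. Fix an integer $k>0$ such that $kH$ and $kD$ are integral and have the following property: for every subset of the five points, $kH-\sum E_i$ and $kD-\sum E_i$ are very ample on the blow-up of that subset. If $m_i\ge1$ and $l\ge\sum m_i$, then $lkH-\sum m_iE_i$ is the sum of $kH-\sum E_i$ and of base point free divisors of the form $kH-E_i$ or $kH$. It is therefore very ample. The same holds for $D$.

Let $l$ be the least positive integer with $l^2k^2>s$. By the four square theorem,
$$l^2k^2-s=m_0^2+m_1^2+\dots+m_h^2,\qquad m_0=1,\quad m_i\ge1,\quad 0\le h\le4 .$$
Here $lk\sim\sqrt s$ and $m_i=O(s^{1/4})$. Next let $l'$ be the least integer for which
$$c=ll'k^2-(m_1+\dots+m_h)-d$$
is positive. Then $l'k\sim d/\sqrt s$ and $c\le lk^2=o(l')$. On the blow-up $X_n$ of $P_0,\dots,P_h$ put
$$H_n=lkH-\sum_{i=0}^hm_iE_i,\qquad D_n=l'kD-cE_0-\sum_{i=1}^hE_i .$$
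As $s\to\infty$, both are very ample for large $n$. By construction $H_n^2=s$ and $H_n\cdot D_n=d$. On the blow-up of all five points we have
\begin{equation}\label{eq:rays}
H_n/\sqrt s\to H,\qquad \sqrt s\,D_n/d\to D .
\end{equation}

Choose a smooth irreducible curve in $|D_n|$, embed $X_n$ by $|H_n|$, and take a general projection to $\pthree$. It maps $X_n$ finitely and birationally onto a surface $\Sigma$ of degree $s$. Its centre misses the secant variety of the curve, so the curve maps isomorphically onto a smooth curve $C_n$ of degree $d$. For large $n$ we have $d>s^2$, so by B\'ezout's theorem $C_n$ lies on no surface of degree less than $s$.

We may thus use $X_n\to\Sigma$ as the resolution in Theorem~\ref{theorem:concave}. It contracts no curves, so $\hat C_n$ has class $D_n$, and
$$\varphi_n(x)=w_{H_n/\sqrt s}\Big(x\,\frac{H_n}{\sqrt s}-\frac{\sqrt s\,D_n}{d}\Big),\qquad
\psi_n(x)=w_{H_n/\sqrt s}\Big(\frac{\sqrt s\,D_n}{d}-x\,\frac{H_n}{\sqrt s}\Big).$$
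The pseudoeffective cone is closed. So (\ref{eq:rays}), (Z3) and Proposition~\ref{proposition:surface} show that $\varphi_n(x)\to p(x)$ and $\psi_n(x)\to e(x)$ for $x\ne a,b$. The result follows from (\ref{eq:transfer}). \qed

{\bf Proof of Theorem~\ref{theorem:shape}.}
Suppose that $(p_{C_n},e_{C_n})$ converges to an admissible pair $(p,e)$. By Proposition~\ref{proposition:gin} the regions converge to $\Omega(p)$, and by Lemma~\ref{lemma:rao} the normalized genus converges to $\gamma=\int e$. By (\ref{eq:area}), condition (A3) reads $A(\Omega(p))+\gamma\le\frac12$. So (a) follows from Theorem~\ref{theorem:class}(a).

For (b), write $\Omega=\Omega(p)$ and choose $b\in[0,1]$ with $b-b^2/2=\gamma$. Let $e=1-x$ on $(0,b)$ and $e=0$ elsewhere. Then $(p,e)$ is admissible, and Theorem~\ref{theorem:class}(b) applies. \qed

\section{Further Results on the Cohomology of a Curve}

\subsection{A rule for every curve}

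Theorem~\ref{theorem:concave} makes no assumption on the degree. It gives the following restriction on Hilbert functions, and hence on generic initial ideals.

\begin{corollary}
Let $C$ be any curve, and let $t$ and $h\ge0$ be integers with $u(t-h)>0$. Then
$$u(t-h)+u(t+h)\le2u(t+s)+2 .$$
\end{corollary}

{\bf Proof.}
The hypothesis gives $t-h\ge\alpha$. So the left side is at most
$$\varphi(t-h)+\varphi(t+h)+2\le2\varphi(t)+2\le2u(t+s)+2 .$$
\qed

{\bf Example.}
Fix $s\ge2$, and consider the Borel-fixed ideal
$$J_N=(x_1^s)+(x_1,x_2)^{12N}+(x_1,x_2)^{10N}(x_1,x_2,x_3)^{4N}.$$
Each of its layers has the form $(x_1^s)+(x_1,x_2)^m$, so its invariants are connected in the sense of [C]. As $N\to\infty$ its regions converge to
$$\{y\ge1.2\}\cup\{y\ge1,\ y+z\ge1.4\}.$$
The complement of this region in $Q$ has area only $0.06$, but the region is not convex. So for large $N$ the ideal $J_N$ is not the generic initial ideal of a curve. By Theorem~\ref{theorem:class}(a), it does not even have the Hilbert function of one.

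\subsection{The Rao function}

Every graded module of finite length is, after a shift, the Rao module of a smooth curve ([R]). So Rao functions in general obey no rule on their form. For curves of large degree, however, they have a single peak to leading order.

\begin{theorem}
Suppose $s_n\to\infty$. The pointwise limits of the functions
$$x\longmapsto (s_n/d_n^2)\,h^1(\cI_{C_n}(\lfloor xd_n/s_n\rfloor))$$
are the same for smooth curves as for all curves. They are exactly the functions
$$r(x)=\int_0^x(1-y+p(y)-e(y))\,dy$$
with $(p,e)$ admissible. Such a function is non-decreasing on $[0,1]$ and non-increasing on $[1,\infty)$. It is convex on $[0,b]$ and on $[a,\infty)$, and on $[b,a]$ it is the parabola
$$r(x)=\tfrac12-\gamma-\tfrac12(x-1)^2,\qquad \gamma=\textstyle\int_0^1 e .$$
\end{theorem}

{\bf Proof.}
The description of the limits follows from Theorem~\ref{theorem:class} and Lemma~\ref{lemma:rao}. In the notation of Lemma~\ref{lemma:dense}, the derivative $r'$ equals $\xi$ on $(0,b)$, equals $1-x$ on $(b,a)$, and equals $-\zeta$ on $(a,\infty)$. We saw there that $\xi\ge0$ is non-decreasing and $\zeta\ge0$ is non-increasing. Finally $r(1)=\frac12-\gamma$. \qed

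\subsection{Surfaces of bounded degree}

\begin{proposition}
For each $s$ there is a number $R(s)$ with the following property. If $s_n=s$ for all $n$ and $(p_{C_n},e_{C_n})$ converges to the admissible pair $(p,e)$, then $p$ is piecewise linear on $(a,\infty)$, with at most $R(s)$ pieces. Consequently, the conclusions of Theorems~\ref{theorem:shape}{\rm (b)} and~\ref{theorem:class}{\rm (b)} hold if and only if $s_n\to\infty$.
\end{proposition}

{\bf Proof.}
The irreducible surfaces of degree $s$ are parametrized by a variety. By resolving the generic member and using Noetherian induction, we see that each of them has a resolution $X$ with Picard number at most some $R(s)$.

By (Z1), the divisor $N(tH-\hat C)$ is non-increasing for $t\ge\alpha$. Its support is negative definite, so it has fewer than $R(s)$ components and changes fewer than $R(s)$ times. On an interval where the support is constant, the orthogonality relations show that $N(tH-\hat C)$ is an affine function of $t$. Hence each $\varphi_n$ has at most $R(s)$ linear pieces on $(a_n,\infty)$, and this property passes to the limit.

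Since there are admissible pairs with $p$ strictly concave on $(a,\infty)$, the last statement follows. \qed

\section*{References}

{\bf [A]} M. Amasaki, {\it Verification of the connectedness of space curve invariants for a special case}, Comm. Algebra 32 (2004) pp3739-3744.

{\bf [BKS]} T. Bauer, A. K\"uronya, T. Szemberg, {\it Zariski chambers, volumes, and stable base loci}, J. Reine Angew. Math. 576 (2004) pp209-233.

{\bf [BS]} D. Bayer, M. Stillman, {\it A criterion for detecting $m$-regularity}, Invent. Math. 87 (1987) pp1-11.

{\bf [C]} M. Cook, {\it The connectedness of space curve invariants}, Compositio Math. 111 (1998) pp221-244.

{\bf [DS]} W. Decker, F.-O. Schreyer, {\it Non-general type surfaces in $\mathbf{P}^4$: some remarks on bounds and constructions}, J. Symbolic Comput. 29 (2000) pp545-583.

{\bf [F]} T. Fujita, {\it On Zariski problem}, Proc. Japan Acad. Ser. A 55 (1979) pp106-110.

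{\bf [GM]} S. Giuffrida, R. Maggioni, {\it On the Rao module of a curve lying on a smooth cubic surface in $\pthree$}, Comm. Algebra 18 (1990) pp2039-2061.

{\bf [Gr]} M. Green, {\it Generic initial ideals}, Six Lectures on Commutative Algebra, Progr. Math. 166, Birkh\"auser (1998) pp119-186.

{\bf [GP]} L. Gruson, C. Peskine, {\it Genre des courbes de l'espace projectif}, Lecture Notes in Math. 687, Springer (1978) pp31-59.

{\bf [KLM]} A. K\"uronya, V. Lozovanu, C. Maclean, {\it Convex bodies appearing as Okounkov bodies of divisors}, Adv. Math. 229 (2012) pp2622-2639.

{\bf [LM]} R. Lazarsfeld, M. Musta\c{t}\u{a}, {\it Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009) pp783-835.

{\bf [M]} S. Mayes, {\it The limiting shape of the generic initial system of a complete intersection}, Comm. Algebra 42 (2014) pp2299-2310.

{\bf [MP]} M. Martin-Deschamps, D. Perrin, {\it Sur la classification des courbes gauches}, Ast\'erisque 184-185 (1990).

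{\bf [N]} S. Nollet, {\it Integral subschemes of codimension two}, J. Pure Appl. Algebra 141 (1999) pp269-288.

{\bf [R]} A. P. Rao, {\it Liaison among curves in $\pthree$}, Invent. Math. 50 (1979) pp205-217.

{\bf [Sa]} F. Sakai, {\it Weil divisors on normal surfaces}, Duke Math. J. 51 (1984) pp877-887.

{\bf [Z]} M. Zhang, {\it Space curves on surfaces with ordinary singularities}, arXiv:1910.08660.

\end{document}
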